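# A short proof of the Kawahigashi–Longo–Müger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawahigashi, Longo and Müger proved that the two-interval inclusion of a completely rational net with modular PCT symmetry is the Longo–Rehren inclusion of its sectors, so that its index is $\sum_i d(\rho_i)^2$. We give a short proof. A charge transporter produces a normal conditional expectation from a type I factor onto the commutant of any DHR representation, which forces complete reducibility. The Stinespring dilation of the two-interval expectation is then a "regular representation". Decomposing it yields a Pimsner–Popa basis with one element for each sector. The proof uses no direct integrals, Connes fusion or covariance. The PCT symmetry is needed only to identify one tensor factor with the opposite of the other.

## 1. The theorem

### 1.1 Nets

An *interval* is a bounded, open, non-empty interval of $\mathbb R$. We write $I\Subset T$ if $\bar I\subset T$, and $X'$ for the interior of $\mathbb R\setminus X$. A *2-interval* is a union $E=I_1\cup I_2$ of intervals with disjoint closures, with $I_1$ on the left.

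Let $I\mapsto A(I)\subset B(H)$ be an isotone net of von Neumann algebras. For $X\subset\mathbb R$, let $\mathfrak A(X)$ be the C\*-algebra generated by the $A(I)$ with $I\subset X$, and let $A(X)=\mathfrak A(X)''$. Put $\mathfrak A=\mathfrak A(\mathbb R)$ and
$$N_X=A(X),\qquad M_X=A(X')'.$$
Following [KLM], the net is *completely rational* if $A(\mathbb R)=B(H)$ and the following hold.

* **Haag duality:** $A(I)'=A(I')$.
* **Strong additivity:** $A(I\setminus\{p\})=A(I)$ for $p\in I$.
* **Split property:** if $I\Subset T$, there is a type I factor $F$ with $A(I)\subset F\subset A(T)$.
* **Finite index:** $[M_E:N_E]<\infty$ for every 2-interval $E$.

The net has *modular PCT* if there is a unit vector $\Omega$, cyclic and separating for all half-line algebras, such that the modular conjugation $J_a$ of $A(a,\infty)$ satisfies $J_aA(I)J_a=A(2a-I)$. We mostly use only the following condition:

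> **(S)** $H$ is separable and each $A(I)$ is infinite.

Modular PCT implies (S) unless $H=\mathbb C$ (Section 7), and in that case there is nothing to prove.

A *DHR representation* is a representation of $\mathfrak A$ whose restriction to every $\mathfrak A(I')$ is unitarily equivalent to the defining one. A *sector* is an equivalence class of these. We write $(\rho,\sigma)$ for the space of operators $t$ with $t\rho(x)=\sigma(x)t$ for all $x$.

### 1.2 The Longo–Rehren inclusion

Let $\{\rho_i\}$ be a finite family of inequivalent irreducible finite-index endomorphisms of an infinite factor $P_1$, with $\rho_0=\mathrm{id}$. Assume that it is closed, up to equivalence, under conjugation $i\mapsto\bar\imath$ and under taking irreducible summands of products. Put $d_i=d(\rho_i)=[P_1:\rho_i(P_1)]^{1/2}$. For a word $\alpha=i_1\cdots i_n$, put $\rho_\alpha=\rho_{i_1}\cdots\rho_{i_n}$.

Let $\{\sigma_i\}$ be a second such family on a factor $P_2$. An *antilinear tensor equivalence* is a family of antilinear bijections
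$$(\rho_\alpha,\rho_\beta)\ni t\longmapsto \bar t\in(\sigma_\alpha,\sigma_\beta)$$
preserving composition, adjoints and tensor products. The *standard example* is $P_2=P_1^{\rm op}$, $\sigma_i=\rho_i^{\rm op}$, $\bar t=(t^*)^{\rm op}$. As in [KLM, §4], we allow general $P_2$.

Put $N=P_1\bar\otimes P_2$, $\theta_i=\rho_i\otimes\sigma_i$ and
$$C_{ij}^k=\sum_w w\otimes\bar w,$$
where $w$ runs over an orthonormal basis of isometries in $(\rho_k,\rho_i\rho_j)$. The *Longo–Rehren inclusion* is the extension $M\supset N$ with a conditional expectation $\mathcal E$ and elements $R_i$ such that $R_0=1$, $M=\sum_iNR_i$, and
$$
\begin{gathered}
R_in=\theta_i(n)R_i\quad(n\in N),\qquad R_i^*R_i=d_i,\qquad \mathcal E(R_iR_j^*)=\delta_{ij}/d_i,\\
R_iR_j=\sum_kC_{ij}^kR_k,\qquad R_i^*=d_i\,(C^0_{\bar\imath i})^*R_{\bar\imath}.
\end{gathered}\tag{LR}
$$
The third relation makes the coefficients in $\sum_i n_iR_i$ unique. The others determine products and adjoints. So (LR) determines $M$ up to an isomorphism fixing $N$.

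To compare with the original definition, take isometries $s_i\in N$ with $\sum_i s_is_i^*=1$, and put
$$D=\sum_i d_i^2,\qquad\theta=\sum_i s_i\theta_i(\cdot)s_i^*,\qquad v=\sum_i\sqrt{d_i/D}\;s_iR_i .$$
By (LR), $v$ is an isometry with $M=Nv$, $vn=\theta(n)v$, $\mathcal E(vv^*)=D^{-1}$, $\mathcal E(v)=D^{-1/2}s_0$ and $v^2=xv$, where
$$x=\sum_{i,j,k}\sqrt{\frac{d_id_j}{D\,d_k}}\;s_i\theta_i(s_j)\,C_{ij}^k\,s_k^* .$$
Thus the Q-system of $N\subset M$ is $(\theta,s_0,x)$, which is that of [LR, Proposition 4.10].

### 1.3 Statement

**Theorem.** *Let $A$ be a completely rational net satisfying (S), and let $E=I_1\cup I_2$ be a 2-interval.*

**(a)** *Every DHR representation is a direct sum of irreducible ones. There are finitely many irreducible sectors $[\rho_i]$. Each has finite dimension $d_i$ and a conjugate sector.*

**(b)** $[M_E:N_E]=\sum_i d_i^2$.

**(c)** *Localize the $\rho_i$ in $I_1$ and their conjugates $\sigma_i$ in $I_2$. There is an antilinear tensor equivalence between these families for which $N_E=A(I_1)\bar\otimes A(I_2)\subset M_E$ is the Longo–Rehren inclusion.*

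**(d)** *Suppose that $A$ has modular PCT and $I_2=2a-I_1$. With $\kappa=\operatorname{Ad}J_a$, one can take $\sigma_i=\kappa\rho_i\kappa$ and $\bar t=\kappa(t)$. So $N_E\subset M_E$ is the Longo–Rehren inclusion of the standard example $A(I_1)\bar\otimes A(I_1)^{\rm op}$.*

**(e)** *The braiding is non-degenerate.*

Parts (b)–(d) contain the main theorem of [KLM], Theorem 33. Parts (a) and (e) contain its Corollaries 39 and 37. For a Möbius covariant net, every 2-interval can be moved to a symmetric one, so the last conclusion of (d) holds for all $E$.

### 1.4 Earlier proofs, and what is new

The theorem, under modular PCT, is due to Kawahigashi, Longo and Müger. They extend the dual canonical endomorphism of $N_E\subset M_E$ to a representation of a doubled net. The central difficulty is to split its irreducible summands as tensor products, which requires factorial sectors to be of type I. They prove this by bounding the number of irreducible sectors and developing a disintegration theory for locally normal representations [KLM, Lemma 13, Corollary 14, Appendix C]. They obtain conjugates from PCT, and recognize the inclusion through a universal property proved by averaging over a simple injective subfactor [KLM, Appendix A]. Their proof of (e) uses the Longo–Rehren net and $\alpha$-induction.

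Bartels, Douglas and Henriques gave another proof of (a) and (b) [BDH1, §3], using a Hilbert space attached to an annulus by Connes fusion. They proved (e) using conformal blocks [BDH2]. Their nets are diffeomorphism covariant. Longo and Xu [LX] extended (b) to infinite index for diffeomorphism covariant nets, quoting [KLM] in the finite case. To my knowledge, all earlier proofs obtain the type I property by disintegration.

The present proof differs in three ways.

1. **Complete reducibility is proved first and directly** (Lemma 2). This replaces both the counting argument and the disintegration theory.
2. **One decomposition gives the sectors** (Proposition 5). Finiteness, existence of conjugates and generation of $M_E$ are all read off from the Stinespring dilation of the expectation.
3. **The tensor equivalence is defined by the inclusion itself** (equation (7)). The Longo–Rehren product rule is then a one-line computation, and no recognition theorem is needed.

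As a result, (a), (b), (c) and (e) hold without a vacuum vector or any symmetry.

Several ideas are borrowed, and are proved again below. The constancy of the index in Lemma 3 and the separability argument in Section 7 follow [KLM, Propositions 5 and 15]. Slice maps are applied to expectations of charge transporters in [KLM, Lemma 13]. Our dilation space plays the role of the annulus of [BDH1]. Part (d) uses the standard implementation of [GL, Appendix A], as [KLM] does. As recorded in [KLM], Müger noticed that the index formula implies (e), and our proof of (e) ends with the type I argument of [M, Theorem 3.1].

## 2. Standard facts

We use basic von Neumann algebra theory, including the commutation theorem for tensor products, and the following two facts about infinite factors with separable predual. Neither concerns nets.

**(F1) Index and bases** [PP, K, L]. Let $N\subset M$ be an irreducible inclusion with a normal conditional expectation $\mathcal E$. Then $\mathcal E$ is unique and faithful. The index $\mu=[M:N]$ is the least constant with $\mathcal E(x)\ge\mu^{-1}x$ on $M_+$, and it equals $[N':M']$.

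Suppose $\mu<\infty$. Call a family $(m_r)$ in $M$ *orthonormal* if $\mathcal E(m_r^*m_s)=\delta_{rs}$. A finite orthonormal family satisfies
$$\sum_r m_rm_r^*\le\mu. \tag{1}$$
Equality holds if and only if the family is a *basis*, meaning that $x=\sum_r m_r\mathcal E(m_r^*x)$ for all $x\in M$. (To see this, apply the dual expectation to the projection $\sum_r m_rem_r^*$, where $e$ is the Jones projection.) A finite basis exists.

**(F2) Finite-index endomorphisms** [L; LRo, §§2–3; BKLR]. These form a semisimple C\*-tensor category with conjugates. The categorical dimension of an irreducible $\rho$ is $d(\rho)$, and $d(\bar\rho)=d(\rho)$. Frobenius reciprocity holds:
$$\dim(\mathrm{id},\rho\sigma)=\dim(\bar\rho,\sigma)=\dim(\bar\sigma,\rho).$$
An irreducible $\rho_i$ has a unique normal left inverse $\phi_i$, that is, a normal unital completely positive map with $\phi_i\rho_i=\mathrm{id}$. It is faithful. For a word $\alpha=i_1\cdots i_n$, the map $\operatorname{Tr}_\alpha=d_{i_1}\cdots d_{i_n}\,\phi_{i_n}\cdots\phi_{i_1}$ is scalar-valued on $(\rho_\alpha,\rho_\alpha)$, and
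$$\operatorname{Tr}_\alpha(s^*t)=\operatorname{Tr}_\beta(ts^*)\qquad\text{for }s,t\in(\rho_\alpha,\rho_\beta). \tag{2}$$

From now on $A$ is completely rational and satisfies (S). Strong additivity and irreducibility give $A(I)\vee A(I')=B(H)$, so $A(I)$ is a factor.

If $E$ has gap $G$ and convex hull $T$, then $E'=G\cup T'$. The split property identifies $N_E$ with $A(I_1)\bar\otimes A(I_2)$, and $N_{E'}$ with $A(G)\bar\otimes A(T')$. The inclusions $N_E\subset M_E$ and $N_{E'}\subset M_{E'}$ are commutants of each other, and are irreducible by strong additivity. We denote their expectations by $\mathcal E_E,\mathcal E_{E'}$ and their indices by $\mu_E=\mu_{E'}$. We drop the subscript $E$ when it is fixed.

We also recall two elementary points of DHR theory [DHR].

**(D1)** A non-zero representation $\pi$ on a separable space is DHR if and only if each restriction $\pi|_{\mathfrak A(I')}$ extends normally to $A(I')$. Indeed, the commutant of such an extension contains the infinite factor $\pi(A(I))$, and separable normal representations of a factor with infinite commutants are all equivalent. In particular, DHR representations are normal on each $A(I)$, and their non-zero subrepresentations are DHR.

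**(D2)** For any interval $I$, a DHR representation is equivalent to an endomorphism $\rho$ of $\mathfrak A$ *localized in* $I$, that is, equal to the identity on $\mathfrak A(I')$. It maps $A(T)$ into itself for all $T\supset I$. Endomorphisms localized in disjoint intervals commute, so composition of sectors is commutative.

If $\rho$ and $\sigma$ are localized in $T$, then $(\rho,\sigma)\subset A(T)$ by Haag duality. By strong additivity, $(\rho,\sigma)$ equals the intertwiner space of their restrictions, as endomorphisms of $A(T)$.

## 3. Complete reducibility

The first lemma is classical [To]. We include its short proof.

**Lemma 1.** *Let $\Phi$ be a normal conditional expectation from a type I factor $F$ onto a von Neumann subalgebra $Q$. Then the unit of $Q$ is a sum of minimal projections of $Q$.*

*Proof.* Otherwise there is a central projection $z\ne0$ of $Q$ such that $zQ$ has no minimal projections. Let $k\in F$ be positive and of finite rank, and put $y=z\Phi(k)$. A maximal abelian subalgebra of $zQ$ containing $y$ is diffuse, so it contains unitaries $v_n$ tending weakly to $0$. Since $k$ has finite rank, $v_n^*k^2v_n\to0$ weakly. Hence
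$$y^2=\Phi(kv_n)^*\Phi(kv_n)\le\Phi(v_n^*k^2v_n)\to0,$$
so $y=0$. Letting $k$ increase to $1$ gives $z=0$, a contradiction. ∎

**Lemma 2.** *Every DHR representation is a direct sum of irreducible ones. An irreducible DHR endomorphism $\rho$ localized in an interval $I_1$ satisfies $[A(I_1):\rho(A(I_1))]<\infty$.*

*Proof.* Let $\rho$ be any DHR endomorphism localized in $I_1$, and put $Q=\rho(\mathfrak A)'$. Choose a 2-interval $E=I_1\cup I_2$ and a unitary $u$ such that $\rho'=\operatorname{Ad}u\circ\rho$ is localized in $I_2$. Both endomorphisms fix $\mathfrak A(E')$, so $u\in M$. Moreover,
$$au=u\rho(a)\quad(a\in A(I_1)),\qquad ubu^*=\rho'(b)\quad(b\in A(I_2)). \tag{3}$$

Let $x\in A(I_1)$. Then $uxu^*$ commutes with $uA(I_2)u^*=\rho'(A(I_2))$. This algebra lies in $N$, so $\mathcal E(uxu^*)$ commutes with it too. By (D2), its relative commutant in $A(I_2)$ is $\rho'(\mathfrak A)'=uQu^*$. Therefore
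$$\mathcal E(uxu^*)\in A(I_1)\,\bar\otimes\,uQu^*. \tag{4}$$

For the first assertion, we may assume that $\rho$ is localized in some $I_0\Subset I_1$. Then $Q\subset A(I_0)\subset F\subset A(I_1)$ for a type I factor $F$. Fix a normal state $\varphi$ of $A(I_1)$ and put
$$\Phi(x)=u^*\,(\varphi\otimes\mathrm{id})\big(\mathcal E(uxu^*)\big)\,u,\qquad x\in F.$$
This map is normal, unital and completely positive. It takes values in $Q$ by (4), and it fixes $Q$ because $uQu^*\subset A(I_2)$. So it is a conditional expectation onto $Q$, and Lemma 1 shows that $\rho$ is a direct sum of irreducibles.

For the second assertion, let $Q=\mathbb C$. By (3) and (4), the map $x\mapsto u^*\mathcal E(uxu^*)u$ is a normal conditional expectation from $A(I_1)$ onto $u^*A(I_1)u=\rho(A(I_1))$. It inherits the lower bound $\mu^{-1}$ from $\mathcal E$. ∎

## 4. The regular representation

For 2-intervals, write $E\le\tilde E$ if $I_1\subset\tilde I_1$ and $I_2\subset\tilde I_2$. Any two 2-intervals are joined by a finite chain in which neighbours are comparable. Indeed, one can move a component by stretching and then shrinking it, after first moving the right component far enough away.

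**Lemma 3.** *If $E\le\tilde E$, then $\mathcal E_{\tilde E}$ restricts to $\mathcal E_E$, and every basis for $N_E\subset M_E$ is a basis for $N_{\tilde E}\subset M_{\tilde E}$.*

*Proof.* We may assume that only one endpoint moves. Let $X\subset\tilde X$ denote either $E\subset\tilde E$ or $\tilde E'\subset E'$. In both cases $X=Y\cup Z$ and $\tilde X=\tilde Y\cup Z$, where $Y,\tilde Y,Z$ are intervals or complements of intervals, and $\tilde Y$ is obtained by attaching an adjacent interval $S$ to $Y$. Duality and strong additivity give
$$A(S)'\cap A(\tilde Y)=\big(A(S)\vee A(\tilde Y')\big)'=A(Y).$$
Since $N_{\tilde X}=A(\tilde Y)\bar\otimes A(Z)$, it follows that $A(S)'\cap N_{\tilde X}=N_X$.

Now $M_X$ commutes with $A(S)\subset N_{\tilde X}$. So $\mathcal E_{\tilde X}$ maps $M_X$ into $N_X$, and restricts to $\mathcal E_X$ by uniqueness. A basis for $X$ is therefore orthonormal for $\tilde X$, and (1) gives $\mu_X\le\mu_{\tilde X}$. The two cases together give
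$$\mu_E\le\mu_{\tilde E}=\mu_{\tilde E'}\le\mu_{E'}=\mu_E.$$
So a basis for $E$ attains equality in (1) for $\tilde E$. ∎

Let $N=A(I_1)\bar\otimes A(I_2)$ act on $H\otimes H$. Let $K=K_E$ be the Stinespring space of $\mathcal E:M\to B(H\otimes H)$. It is the separated completion of $M\odot(H\otimes H)$ for the inner product
$$\langle m\otimes\xi,m'\otimes\xi'\rangle=\langle\xi,\mathcal E(m^*m')\xi'\rangle .$$
Define $L(m):H\otimes H\to K$ by $L(m)\xi=m\otimes\xi$. For $n\in N$ and any basis $(m_r)$, we have
$$L(m)^*L(m')=\mathcal E(m^*m'),\qquad L(mn)=L(m)n,\qquad\sum_rL(m_r)L(m_r)^*=1. \tag{5}$$
In particular, $K$ is separable and $L$ is injective.

The space $K$ carries two commuting normal actions.

* An element $x\in M$ acts by $L(m)\xi\mapsto L(xm)\xi$.
* An element $c\in A(I_1')\bar\otimes A(I_2')$, which is the commutant of $N$ on $H\otimes H$, acts by $L(m)\xi\mapsto L(m)c\xi$. This is the operator $\sum_rL(m_r)cL(m_r)^*$.

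The next lemma glues them into two representations of the whole net.

**Lemma 4.** *There are commuting DHR representations $\pi_1,\pi_2$ on $K$ such that, for all $m\in M$,*
$$\pi_1(a)L(m)=\begin{cases}L(am),&a\in A(I_1),\\ L(m)(a\otimes1),&a\in\mathfrak A(I_1'),\end{cases} \tag{6}$$
*and likewise for $\pi_2$, with $I_2$ and $1\otimes a$ in place of $I_1$ and $a\otimes 1$.*

*Proof.* Fix an interval $T$. Call a normal representation of $A(T)$ on $K_E$ *adapted to $E$* if it satisfies (6) on $A(T\cap I_1)$ and on $\mathfrak A(T\cap I_1')$. By strong additivity there is at most one such representation.

Suppose $E\le\tilde E$. By Lemma 3 and (5), the inclusion $M_E\subset M_{\tilde E}$ induces a unitary $K_E\to K_{\tilde E}$. We claim that, under this unitary, being adapted to $E$ is the same as being adapted to $\tilde E$.

Cut $T$ at the endpoints of $I_1$ and $\tilde I_1$. By strong additivity it suffices to compare the two prescriptions on each piece $S$, and it suffices to use $m\in M_E$. If $S\subset I_1$ or $S\subset\tilde I_1'$, they are identical. Otherwise $S\subset\tilde I_1\setminus I_1$. Then each $a\in A(S)$ commutes with $M_E$ and lies in $N_{\tilde E}$, so in $K_{\tilde E}$ we have
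$$L(am)=L(ma)=L(m)(a\otimes1).$$
This proves the claim.

Now join $E$ by a chain to a 2-interval $E_T$ with left component $T$. The action of $A(T)\subset M_{E_T}$ on $K_{E_T}$ is adapted to $E_T$. By the claim, a representation of $A(T)$ adapted to $E$ exists. By uniqueness, these representations are compatible as $T$ grows. They define a representation $\pi_1$ of $\mathfrak A$ satisfying (6).

The same chain identifies $\pi_1$ with the corresponding representation on $K_{E_T}$. The latter extends normally to $A(T')$ by the second line of (6). As $T$ is arbitrary, $\pi_1$ is DHR by (D1).

The construction of $\pi_2$ is symmetric. The operators prescribed by (6) for $\pi_1$ commute with those prescribed for $\pi_2$. By strong additivity, $\pi_1$ and $\pi_2$ commute. ∎

## 5. A basis indexed by the sectors

Choose representatives $\rho_i$, localized in $I_1$, of all irreducible sectors. Choose a second set of representatives localized in $I_2$. In both sets, let $\mathrm{id}$ represent the defining sector.

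**Proposition 5.** *There are finitely many $\rho_i$, and each has a conjugate $\sigma_i$ in the second set. There are $\psi_i\in(\mathrm{id},\rho_i\sigma_i)$ whose adjoints form a basis for $N\subset M$. Thus*
$$\mathcal E(\psi_i\psi_j^*)=\delta_{ij},\qquad M=\sum_iN\psi_i,\qquad\mu=\sum_i\psi_i^*\psi_i .$$

*Proof.* By Lemma 2, we can write $K=\bigoplus_iH\otimes K_i$ with $\pi_1=\bigoplus_i\rho_i\otimes1$. The commuting representation $\pi_2$ acts on each multiplicity space $K_i$. When $K_i\neq0$, this action is DHR by (D1), and we decompose it by Lemma 2 as well.

We obtain isometries $W:H\otimes H\to K$ whose ranges are orthogonal and span $K$. Each satisfies
$$\pi_1(a)\pi_2(b)W=W\big(\rho(a)\otimes\sigma(b)\big)\qquad(a,b\in\mathfrak A)$$
for some $\rho$ in the first set and some $\sigma$ in the second.

*Each $W$ comes from an intertwiner.* By (6) and the localization of $\rho$ and $\sigma$, each $L(m)^*W$ commutes with $\mathfrak A(I_1')\odot\mathfrak A(I_2')$. It therefore lies in $N$. By (5),
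$$W=L(\psi^*),\qquad\text{where }\ \psi^*=\sum_r m_r\,\big(L(m_r)^*W\big)\in M .$$
For $a\in A(I_1)$ and $b\in A(I_2)$, the first line of (6) and the injectivity of $L$ give $ab\,\psi^*=\psi^*\rho(a)\sigma(b)$. So $\psi x=\rho\sigma(x)\psi$ for $x\in\mathfrak A(E)$. This also holds for $x\in\mathfrak A(E')$, because $\psi\in M$. By strong additivity, $\psi\in(\mathrm{id},\rho\sigma)$. By (5), the elements $\psi^*$ obtained from the various $W$ are orthonormal.

*Each $\rho_i$ occurs at most once.* Let $T\supset E$ be an interval. By (D2) and Lemma 2, $\rho$ and $\sigma$ restrict to irreducible finite-index endomorphisms of $A(T)$. Since $\psi\ne0$, Frobenius reciprocity shows that $\sigma$ is conjugate to $\rho$ and that $(\mathrm{id},\rho\sigma)=\mathbb C\psi$. So $\rho$ determines $\sigma$, and determines $W$ up to a scalar.

*Each $\rho_i$ occurs.* Let $u\in M$ be a unitary as in (3) for $\rho_i$. Then $L(u)$ is an isometry, and
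$$\pi_1(a)L(u)=L(u)\big(\rho_i(a)\otimes1\big).$$
This holds on $A(I_1)$ by (3) and on $\mathfrak A(I_1')$ by (6), hence on $\mathfrak A$. Thus $K_i\ne0$.

We now have exactly one $\psi_i$ for each $i$. The operator $\psi_i^*\psi_i$ commutes with $\mathfrak A$, so it is the scalar
$$\|\psi_i\|^2\ge\|\mathcal E(\psi_i\psi_i^*)\|=1.$$
By (1), there are at most $\mu$ sectors. Finally, $\sum_iL(\psi_i^*)L(\psi_i^*)^*=1$. Applying this to $L(x)$ gives $x=\sum_i\psi_i^*\mathcal E(\psi_ix)$, so the $\psi_i^*$ form a basis. ∎

Lemma 2 and Proposition 5 prove **(a)**. Since conjugates are DHR, (D2) and (F2) show that $d_i=d(\rho_i)$ does not depend on the localization interval used to compute it.

## 6. The Longo–Rehren relations and the index

Let $R_i$ be a scalar multiple of $\psi_i$ with $R_i^*R_i=d_i$, and take $R_0=1$. For a word $\alpha=i_1\cdots i_n$, put $R_\alpha=R_{i_1}\cdots R_{i_n}$. The $\rho_i$ commute with the $\sigma_j$, so $R_\alpha\in(\mathrm{id},\rho_\alpha\sigma_\alpha)$.

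### The tensor equivalence

Let $a\in A(I_1)$ and $c\in\mathfrak A(I_1')$. Then $R_ic=\sigma_i(c)R_i$, and $\sigma_i(c)$ commutes with $\sigma_i(a)=a$. Hence $R_i^*aR_i$ commutes with $c$, so it lies in $A(I_1)$. Also $R_i^*\rho_i(a)R_i=d_ia$. Thus $d_i^{-1}R_i^*(\cdot)R_i$ restricts on $A(I_1)$ to the left inverse of $\rho_i$. In the same way it restricts on $A(I_2)$ to the left inverse of $\sigma_i$.

Consequently $R_\alpha^*(\cdot)R_\alpha$ is faithful on $A(I_1)$ and on $A(I_2)$, and it equals $\operatorname{Tr}_\alpha$ on $(\rho_\alpha,\rho_\alpha)$. Right multiplication by $R_\alpha$ therefore gives injections
$$(\rho_\alpha,\rho_\beta)\to(\mathrm{id},\rho_\beta\sigma_\alpha),\qquad(\sigma_\alpha,\sigma_\beta)\to(\mathrm{id},\rho_\alpha\sigma_\beta).$$
Since composition of sectors is commutative, $\sigma_\alpha$ is conjugate to $\rho_\alpha$. By Frobenius reciprocity, both injections are bijections. So we can define an antilinear bijection $t\mapsto\bar t$ from $(\rho_\alpha,\rho_\beta)$ to $(\sigma_\alpha,\sigma_\beta)$ by
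$$\bar t\,R_\alpha=t^*R_\beta . \tag{7}$$
We check that this is a tensor equivalence, using that $A(I_1)$ and $A(I_2)$ commute.

*Composition.* For $s\in(\rho_\beta,\rho_\gamma)$, we have $\bar s\,\bar tR_\alpha=t^*\bar sR_\beta=(st)^*R_\gamma$. So $\overline{st}=\bar s\,\bar t$.

*Tensor products.* We have
$$\bar tR_\alpha R_\gamma=t^*R_\beta R_\gamma,\qquad \sigma_\gamma(\bar t)R_\gamma R_\alpha=R_\gamma\bar tR_\alpha=R_\gamma t^*R_\beta=\rho_\gamma(t)^*R_\gamma R_\beta .$$
These say that the map respects tensoring with an identity morphism on either side.

*Adjoints.* For every $s\in(\rho_\alpha,\rho_\beta)$, equations (7) and (2) give
$$(sR_\alpha)^*\,\bar t^{\,*}R_\beta=(\bar tR_\alpha)^*s^*R_\beta=\operatorname{Tr}_\beta(ts^*)=\operatorname{Tr}_\alpha(s^*t)=(sR_\alpha)^*\,tR_\alpha .$$
The elements $sR_\alpha$ exhaust $(\mathrm{id},\rho_\beta\sigma_\alpha)$. Hence $\bar t^{\,*}R_\beta=tR_\alpha$, which says $\bar t^{\,*}=\overline{t^*}$.

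### The relations

On $N$, the endomorphism $\rho_i\sigma_i$ acts as $\theta_i=\rho_i\otimes\sigma_i$. So the first two relations in (LR) hold. Also $M=\sum_iNR_i$ by Proposition 5.

Let $w$ run over orthonormal bases of the spaces $(\rho_k,\rho_i\rho_j)$. Then $\sum_{k,w} ww^*=1$, and (7) gives the product rule:
$$R_iR_j=\sum_{k,w}ww^*R_iR_j=\sum_{k,w}w\bar w\,R_k=\sum_kC_{ij}^kR_k . \tag{8}$$

Next put $c=C^0_{i\bar\imath}=w\bar w$, where $w\in(\mathrm{id},\rho_i\rho_{\bar\imath})$ is an isometry. By (7),
$$c^*R_iR_{\bar\imath}=\bar w^*\bar w=1.$$
The element $R_i^*c$ lies in $(\mathrm{id},\rho_{\bar\imath}\sigma_{\bar\imath})=\mathbb CR_{\bar\imath}$, and the last equation determines the scalar:
$$R_{\bar\imath}=d_i\,R_i^*c .$$
Taking adjoints and exchanging $i$ with $\bar\imath$ gives the last relation in (LR).

Finally, Proposition 5 shows that $\mathcal E(R_iR_j^*)$ is a scalar, and is zero for $i\ne j$. In particular $\mathcal E(R_k)=\delta_{k0}$. So (8) gives
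$$c=\mathcal E(R_iR_{\bar\imath})=d_i\,\mathcal E(R_iR_i^*)\,c ,$$
and $\mathcal E(R_iR_i^*)=1/d_i$. This completes (LR) and proves **(c)**.

It also shows that $\psi_i=\sqrt{d_i}\,R_i$ up to a phase. Therefore
$$\mu=\sum_i\psi_i^*\psi_i=\sum_id_i^2,$$
which is **(b)**. ∎

## 7. Nets with modular PCT

### Modular PCT implies (S)

Here we assume complete rationality, modular PCT and $H\ne\mathbb C$, but not (S).

Each $A(I)$ lies in a type I factor $F$ contained in a half-line algebra. As $\Omega$ is separating for $F$, this factor has separable predual, so $\overline{F\Omega}$ is separable. By irreducibility $\bigcup_nA(-n,n)\Omega$ is dense in $H$. Hence $H$ is separable.

The products $J_aJ_0$ implement all translations. Suppose that some $A(I)$ is finite, and take $I_0\Subset I$. By the split property, $A(I_0)$ is a matrix algebra $M_r(\mathbb C)$. Cutting $I_0$ into $n$ equal pieces shows that $M_r(\mathbb C)$ is generated by $n$ commuting isomorphic factors. So $r$ is an $n$-th power for every $n$, and $r=1$. Translations and strong additivity then give $\mathfrak A=\mathbb C$, so $H=\mathbb C$, a contradiction.

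### Proof of (d)

Take $a=0$. Put $J=J_0$ and $B=A(-\infty,0)$, so that $B'=\kappa(B)=A(0,\infty)$. We use the following standard facts [T, Chapter IX].

* The natural cone $\mathcal P=\overline{\{x\kappa(x)\Omega:x\in B\}}$ is self-dual and is preserved by every $x\kappa(x)$ with $x\in B$.
* Each faithful normal state of $B$ is represented by a cyclic and separating vector $\xi\in\mathcal P$, and the modular conjugation of $(B,\xi)$ is $J$.
* If that state is invariant under a normal conditional expectation onto $B_0\subset B$, then $J$ restricts on $\overline{B_0\xi}$ to the modular conjugation of $(B_0,\xi)$.

On $\mathfrak A(-\infty,0)$ we have $\rho_i=\operatorname{Ad}u^*$, with $u$ as in (3). So $\rho_i$ extends to a normal endomorphism of $B$, which is irreducible by strong additivity. As in Section 6, the map $\phi_i=d_i^{-1}R_i^*(\cdot)R_i$ sends $B$ into $A(0,\infty)'=B$ and is a left inverse of $\rho_i$. It is faithful by (F1).

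Let $\xi_i\in\mathcal P$ represent the state $\langle\Omega,\phi_i(\cdot)\Omega\rangle$, and define an isometry $V_i$ by
$$V_ix\Omega=\rho_i(x)\xi_i\qquad(x\in B).$$
The state is invariant under the expectation $\rho_i\phi_i$, so $V_iJ=JV_i$ by the third fact. Hence
$$V_ix=\rho_i(x)V_i,\qquad V_i\kappa(x)=\kappa(\rho_i(x))V_i\qquad(x\in B).$$
These relations show that $V_i\mathcal P\subset\mathcal P$. By strong additivity they also show that $V_i\in(\mathrm{id},\rho_i\circ\kappa\rho_i\kappa)$.

Now $\kappa\rho_i\kappa$ is an irreducible DHR endomorphism localized in $I_2$, so it is a conjugate of $\rho_i$. We may therefore carry out Sections 5 and 6 with
$$\sigma_i=\kappa\rho_i\kappa,\qquad R_i=\sqrt{d_i}\,V_i .$$
Every $R_\alpha$ then preserves $\mathcal P$. By self-duality, so does $R_\alpha^*$.

For $w\in(\rho_k,\rho_\alpha)$, equation (7) gives
$$R_k^*\,\kappa(w^*)w^*\,R_\alpha=R_k^*\,\kappa(w)^*\bar w\,R_k=d_k\,\kappa(w)^*\bar w .$$
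The right side is a scalar and the left side preserves $\mathcal P$. So $\kappa(w)^*\bar w\ge0$. This says that the unitary operator $\kappa(w)\mapsto\bar w$ on the Hilbert space $(\sigma_k,\sigma_\alpha)$ is positive. It is therefore the identity.

Every $t\in(\rho_\alpha,\rho_\beta)$ is a sum of products $w'w^*$ with $w\in(\rho_k,\rho_\alpha)$ and $w'\in(\rho_k,\rho_\beta)$. Hence $\bar t=\kappa(t)$ for all $t$. The identification $\kappa(x)\leftrightarrow(x^*)^{\rm op}$ of $A(I_2)$ with $A(I_1)^{\rm op}$ now gives **(d)**. ∎

## 8. Non-degeneracy of the braiding

The DHR braiding $\varepsilon(\rho,\tau)\in(\rho\tau,\tau\rho)$ is natural, satisfies $\varepsilon(\rho,\tau\tau')=\tau(\varepsilon(\rho,\tau'))\,\varepsilon(\rho,\tau)$, and equals $1$ when $\rho$ is localized to the left of $\tau$ [FRS]. Let $\rho$ be irreducible, with $\varepsilon(\tau,\rho)\varepsilon(\rho,\tau)=1$ for all irreducible $\tau$. We must show that $\rho\cong\mathrm{id}$.

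Localize $\rho$ in the gap $G$ of $E$, and let $T$ be the convex hull of $E$. Then $\varepsilon(\rho,\sigma_i)=1$ and $\varepsilon(\rho_i,\rho)=1$. The hypothesis gives $\varepsilon(\rho,\rho_i)=1$, so $\varepsilon(\rho,\rho_i\sigma_i)=1$. Naturality yields $\rho(\psi_i)=\psi_i$. Since $\rho$ also fixes $N$, Proposition 5 shows that $\rho$ fixes
$$M=A(G)'\cap A(T)$$
pointwise.

Choose a type I factor $F$ with $A(G)\subset F\subset A(T)$, and put $F^c=F'\cap A(T)$. Then $A(T)=F\bar\otimes F^c$ and $F^c\subset M$. So $\rho$ fixes $F^c$ pointwise, and it maps $F=(F^c)'\cap A(T)$ into itself.

Every normal representation of a type I factor is a multiple of the irreducible one. Hence there is an isometry $v\in F$ with $vx=\rho(x)v$ for all $x\in F$. The same relation holds on $F^c$, and so on $A(T)$. By (D2), $v\in(\mathrm{id},\rho)$. Since $\rho$ is irreducible, $\rho\cong\mathrm{id}$. This proves **(e)** and completes the proof of the theorem. ∎

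## References

[BDH1] A. Bartels, C. L. Douglas, A. Henriques, *Conformal nets I: coordinate-free nets*, Int. Math. Res. Not. (2015), 4975–5052. arXiv:1302.2604.

[BDH2] A. Bartels, C. L. Douglas, A. Henriques, *Conformal nets II: conformal blocks*, Comm. Math. Phys. 354 (2017), 393–458. arXiv:1409.8672.

[BKLR] M. Bischoff, Y. Kawahigashi, R. Longo, K.-H. Rehren, *Tensor Categories and Endomorphisms of von Neumann Algebras*, Springer, 2015. arXiv:1407.4793.

[DHR] S. Doplicher, R. Haag, J. E. Roberts, *Local observables and particle statistics I*, Comm. Math. Phys. 23 (1971), 199–230.

[FRS] K. Fredenhagen, K.-H. Rehren, B. Schroer, *Superselection sectors with braid group statistics and exchange algebras I*, Comm. Math. Phys. 125 (1989), 201–226.

[GL] D. Guido, R. Longo, *The conformal spin and statistics theorem*, Comm. Math. Phys. 181 (1996), 11–35.

[KLM] Y. Kawahigashi, R. Longo, M. Müger, *Multi-interval subfactors and modularity of representations in conformal field theory*, Comm. Math. Phys. 219 (2001), 631–669. arXiv:math/9903104.

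[K] H. Kosaki, *Extension of Jones' theory on index to arbitrary factors*, J. Funct. Anal. 66 (1986), 123–140.

[L] R. Longo, *Index of subfactors and statistics of quantum fields I, II*, Comm. Math. Phys. 126 (1989), 217–247; 130 (1990), 285–309.

[LR] R. Longo, K.-H. Rehren, *Nets of subfactors*, Rev. Math. Phys. 7 (1995), 567–597.

[LRo] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997), 103–159.

[LX] R. Longo, F. Xu, *Topological sectors and a dichotomy in conformal field theory*, Comm. Math. Phys. 251 (2004), 321–364. arXiv:math/0309366.

[M] M. Müger, *Superselection structure of massive quantum field theories in 1+1 dimensions*, Rev. Math. Phys. 10 (1998), 1147–1170. arXiv:hep-th/9705019.

[PP] M. Pimsner, S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. 19 (1986), 57–106.

[T] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.

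[To] J. Tomiyama, *On the projection of norm one in W\*-algebras III*, Tôhoku Math. J. 11 (1959), 125–129.
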